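# Artin $L$-functions of small conductor and Weil representations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jones and Roberts conjectured that the root conductors of irreducible Artin $L$-functions do not accumulate below $\Omega=8\pi e^\gamma\approx44.76$. Under their analytic hypotheses, we prove this for all Galois types except those built from Weil representations of large classical groups over bounded fields. The error term has the same order as in the classical bound for discriminants. In particular, the bound $\Omega-\epsilon$ holds in all but $O_\epsilon(\log X)$ degrees $n\le X$. For all large degrees, we raise the bound $6.69$ to $12.9$.

## 1. Overview

Let $\mathcal X$ be an irreducible Artin character of $\mathrm{Gal}(\overline{\mathbf Q}/\mathbf Q)$, and let $\sigma$ be complex conjugation. Write $n$ for its degree, $r=\mathcal X(\sigma)$ for its signature, $D$ for its conductor, and $\delta_{\mathcal X}=D^{1/n}$. Let $\delta_1(n)$ be the least value of $\delta_{\mathcal X}$ in degree $n$.

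As in [JR], **all statements about conductors assume the Artin conjecture and the Riemann hypothesis for Artin $L$-functions**. Proofs of both have recently been announced (see [Liu]), but we keep them as hypotheses.

Put $\Theta=\Omega e^{\pi/2}\approx215.33$. By work of Odlyzko, Serre and Poitou, a number field of degree $n$ with $r$ real places has root discriminant at least $\Omega^{1-r/n}\Theta^{r/n}-O(1/\log^2n)$. For Artin characters, the method of Odlyzko [O] and Pizarro-Madariaga [PM] gives only $\liminf\delta_1(n)\ge\sqrt\Omega\approx6.69$.

Jones and Roberts [JR, Theorem 4.2, Corollary 10.1] recover $\Omega$ for special sequences of rational characters. They require boundedly many constituents, and that either the least value or the second greatest value be $o(n)$. In [JR, §10.3] they conjecture that $\Omega$ is a limiting lower bound without restriction.

We show that only one kind of type can violate this conjecture. Let $\omega$ be an irreducible projective representation of a finite group, with projective image $\Gamma$. Call $\omega$ *Weil* in the following two cases.

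- **W1.** The group $\Gamma$ is almost simple, with socle $\mathrm{PSp}_d(q)$ for $q$ odd or $\mathrm{PSU}_d(q)$, and $\omega$ restricts to an irreducible Weil representation of the socle. The *modulus* of $\omega$ is $q$.
- **W2.** The degree is a prime power $p^m$, and $\Gamma$ has an irreducible normal subgroup $V\cong\mathbf F_p^{2m}$. Moreover $\Gamma/V\subseteq\mathrm{Sp}(V)$ has a normal quasisimple classical subgroup over $\mathbf F_q$, for which $V$ is a sum of $k$ copies of the natural module. The *modulus* is $q^k$.

A character of degree $n$ has *Weil type* if it is induced from a representation that factors projectively as $\alpha\otimes\omega$, with $\omega$ Weil. Its *cofactor* is $n/\deg\omega$.

**Theorem 1.1.** *There is an absolute constant $C$ with the following property. Let $0<\epsilon\le1/2$, and let $\mathcal X$ be irreducible of degree $n>\exp(C/\sqrt\epsilon)$. Then*
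$$\delta_{\mathcal X}>\Omega^{1-|r|/n}\,\Theta^{|r|/n}-\epsilon,$$
*unless $\mathcal X$ has Weil type with cofactor at most $\exp(C/\sqrt\epsilon)$ and modulus at most $\epsilon^{-C}$.*

**Corollary 1.2.**

1. *If $\mathcal X$ is not of Weil type and $n>1$, then $\delta_{\mathcal X}\ge\Omega^{1-|r|/n}\Theta^{|r|/n}-O(1/\log^2n)$.*
2. *For each $\epsilon>0$, we have $\delta_1(n)>\Omega-\epsilon$ for all but $O_\epsilon(\log X)$ integers $n\le X$.*
3. *For each $\eta>0$, we have $\delta_1(n)\ge\Omega-O_\eta(1/\log^2n)$ for all but $O_\eta(X^\eta)$ integers $n\le X$.*

**Theorem 1.3.** *We have $\liminf_{n\to\infty}\delta_1(n)>12.9$.*

We do not prove the conjecture for Weil types. Section 7.4 shows that the explicit formula with fixed test functions cannot do so.

Section 2 gives the analytic background. Section 3 reduces Theorem 1.1 to an unconditional theorem on finite groups. Sections 4–6 prove that theorem, using the classification of finite simple groups. Section 7 returns to conductors.

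Nonnegative auxiliary characters come from [O, JR]. Our reduction follows the pattern of Aschbacher's theorem (see [KL]), and our treatment of elements of small support follows [HLS, GS]. The notion of rank in Section 5 is Howe's (see [GH]). For symmetric groups, a related comparison of character ratios with fixed point ratios appears in [PP].

## 2. Conductors and the explicit formula

### 2.1. Normalized characters

A *normalized character* of a finite group $G$ is a convex combination $\phi$ of the functions $\theta/\theta(1)$, with $\theta$ irreducible. Write $\langle\phi\rangle_I$ for its mean on a subgroup $I$, and put $\langle\phi\rangle=\langle\phi\rangle_G$. For a class function on $H\subseteq G$, put $\operatorname{ind}\phi=[G:H]^{-1}\operatorname{Ind}_H^G\phi$.

For a projective representation $\omega$ on $W$, taken unitary, put
$$y_\omega(g)=|\operatorname{tr}\omega(g)|/\dim W.$$
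Then $y_\omega^2$ is the normalized character of $\operatorname{End}W$. If $\omega$ is irreducible, its mean is $(\dim W)^{-2}$.

If $G$ is a Galois group over $\mathbf Q$ with ramification groups $G_{p,i}$, define
$$\log\delta_\phi=\sum_p\log p\sum_{i\ge0}\frac{1-\langle\phi\rangle_{G_{p,i}}}{[G_{p,0}:G_{p,i}]}.\tag{2.1}$$
For $\phi=\mathcal X/n$, this is Artin's formula for $\log\delta_{\mathcal X}$.

### 2.2. The basic inequality

Our test functions $F$ are the Gaussians $e^{-au^2}$ and Odlyzko's functions
$$F_z(u)=(1-|u|/z)\cos(\pi u/z)+\pi^{-1}\sin(\pi|u|/z)\qquad(|u|\le z),$$
extended by zero. They and their Fourier transforms are nonnegative. Put
$$N(F)=\log\Omega-\int_0^\infty\frac{1-F(u)}{2\sinh(u/2)}\,du,\qquad R(F)=\int_0^\infty\frac{F(u)}{2\cosh(u/2)}\,du,$$
$$P(F)=4\int_0^\infty F(u)\cosh(u/2)\,du.$$

For a prime power $m=p^k$, put $w_m=2\log p/\sqrt m$. Let $\phi[m]$ be the mean of $\phi$ on the inertia coset of $\mathrm{Fr}_p^k$. Discarding the zeros in Weil's explicit formula [Po, PM] gives
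$$\log\delta_\phi\ge N(F)+\phi(\sigma)R(F)-\langle\phi\rangle P(F)+\sum_mw_m\operatorname{Re}\phi[m]\,F(\log m).\tag{2.2}$$

## 3. Majorant-based lower bounds

### 3.1. Domination

Let $t>1$. Call a class function $y:G\to[0,1]$ *$t$-dominated* if some normalized character $\phi\ge0$ satisfies
$$1-y\ge(1-t^{-2})(1-\phi)\qquad\text{and}\qquad\langle\phi\rangle\le e^{-t}.$$
The first condition says $y\le t^{-2}+(1-t^{-2})\phi$. It holds if $y\le\max(\phi,t^{-2})$.

Domination is preserved on decreasing $y$, on pulling back along a surjection, and on applying $\operatorname{ind}$. If $|G|\ge e^t$ and $y\le t^{-2}$ away from the identity, then the normalized regular character dominates $y$.

**Lemma 3.1.** *If $|\mathcal X|/n$ is $t$-dominated, then*
$$\log\delta_{\mathcal X}\ge\log\Omega+\frac{\pi|r|}{2n}-O(t^{-2}).$$

*Proof.* By (2.1), $\log\delta_{\mathcal X}\ge(1-t^{-2})\log\delta_\phi$. Apply (2.2) to $\phi$ and $F_t$. The prime terms are nonnegative, and $\phi(\sigma)\ge|r|/n-t^{-2}$. Since $1-F_t(u)=O(u^2/t^2)$, we have $N(F_t)=\log\Omega-O(t^{-2})$ and $R(F_t)=\pi/2-O(t^{-2})$. Finally, $\langle\phi\rangle P(F_t)=O(e^{-t/2})$. ∎

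### 3.2. The group-theoretic statement

**Theorem 3.2.** *There is an absolute constant $C$ such that the following holds for $t\ge C$. Let $\chi$ be an irreducible character of a finite group, of degree $n\ge e^{Ct}$. Then either $|\chi|/n$ is $t$-dominated, or $\chi$ has Weil type with cofactor at most $e^{2t}$ and modulus at most $t^C$.*

Theorem 1.1 follows from Lemma 3.1 and Theorem 3.2 on taking $t$ to be a large constant multiple of $\epsilon^{-1/2}$. In Sections 4–6, $t$ is sufficiently large and all implied constants are absolute.

## 4. Three sources of majorants

### 4.1. Induction and tensor products

Write $\chi=\operatorname{Ind}_H^G\psi$ with $\psi$ primitive. If $[G:H]\ge e^t$, then $\operatorname{ind}1$ dominates $|\chi|/n$. So assume $[G:H]<e^t$.

If $\psi$ factors projectively as $\omega_1\otimes\omega_2$, then
$$y_\psi=y_{\omega_1}y_{\omega_2}\le\tfrac12(y_{\omega_1}^2+y_{\omega_2}^2).$$
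Thus $y_\psi$ is $t$-dominated if both factors have degree at least $e^t$.

Suppose there is no such factorization and $\psi(1)\ge e^{3t}$. Break $\psi$ into tensor-indecomposable factors. One of them, $\omega$, has degree at least $e^t$, since otherwise a partial product would have degree in $[e^t,e^{2t})$. Therefore $\psi=\alpha\otimes\omega$ with $\deg\alpha<e^t$. The factor $\omega$ is primitive, and $|\chi|/n\le\operatorname{ind}y_\omega$.

We have reduced Theorem 3.2 to the following statement, proved in Section 6.

**Proposition 4.1.** *There is an absolute $C_0$ such that the following holds for $t\ge C_0$. If $\omega$ is primitive and tensor-indecomposable of degree at least $e^{C_0t}$, then either $y_\omega$ is $t$-dominated or $\omega$ is Weil of modulus at most $t^{C_0}$.*

### 4.2. Permuted tensor factors

**Lemma 4.2.** *Let $W=W_1\otimes\dots\otimes W_k$, with $k\ge2$ and all $\dim W_i=a\ge2$. Suppose a finite group $\Gamma\subset\mathrm{PGL}(W)$ permutes the factors and contains a product of irreducible subgroups of the $\mathrm{PGL}(W_i)$. If $n=a^k\ge e^{8t}$, then $y=y_W$ is $t$-dominated.*

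*Proof.* Put $j=\max(1,\lfloor k/8\rfloor)$. Let $\phi$ be the normalized character of
$$\bigoplus_{|T|=j}\operatorname{End}\Big(\bigotimes_{i\in T}W_i\Big).$$
It is nonnegative, with mean at most $a^{-2j}\le n^{-1/8}$.

Suppose $g$ moves $s$ indices, and let $Y$ be the product of the $y_{W_i}(g)$ over the fixed indices. A cycle of length $l$ contributes at most $a^{1-l}$ to $y(g)$, so $y(g)\le a^{-s/2}Y$. If $s>k/2$, or if $k<8$ and $s>0$, this gives $y(g)\le n^{-1/8}\le t^{-2}$.

Otherwise $2j\le k-s$. Keep only the sets $T$ consisting of fixed indices. The inequality of arithmetic and geometric means gives
$$\phi(g)\ge\frac{\binom{k-s}{j}}{\binom kj}\,Y^{2j/(k-s)}\ge Y\prod_{i=0}^{s-1}\Big(1-\frac j{k-i}\Big)\ge(3/4)^sY\ge y(g).\qquad∎$$

### 4.3. Actions on tuples

For a permutation in $S_m$, write $f$ for its number of fixed points, and put $f^*=\max(f,1)$.

**Lemma 4.3.** *Let $\Gamma\to S_m$ have image containing $A_m$, and suppose $j=\lceil2t/\log m\rceil\le m/4$. If $y\le\max\big((f^*/m)^{2j},t^{-2}\big)$, then $y$ is $t$-dominated.*

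*Proof.* The transitive action on $j$-tuples of distinct points has normalized character $\phi=\prod_{i<j}(f-i)/(m-i)$. Its mean is at most $m^{-j/2}\le e^{-t}$.

For $i\le f/2$ we have $(f-i)/(m-i)\ge(f/m)^2$. Hence $\phi\ge(f/m)^{2j}$ when $f\ge2j$.

It remains to check that $(2j/m)^{2j}\le t^{-2}$. This is clear if $j\ge\log_2t$. Otherwise $\log m\ge2t/\log_2t$, and so $2j/m\le1/t$. ∎

## 5. The case of classical groups

### 5.1. Notation and known results

Let $V$ have large dimension $d$ over a field $\mathbf F$ with $Q$ elements. Let $E$ be $\mathrm{SL}(V)$, $\mathrm{SU}(V)$, $\mathrm{Sp}(V)$ or $\mathrm{Spin}(V)$. Thus $Q=q^2$ in the unitary case and $Q=q$ otherwise. In the orthogonal case of characteristic $2$ we take $d$ even.

Let $\rho$ be a nontrivial irreducible representation of $E$, of degree $n$, with normalized character $x$. Put $y=|x|$. A quantity is *negligible* if it is $O(\exp(-cd^{1/5}))$ for some absolute $c>0$. We write $\tau$ for the normalized trace, and $\|A\|^2=\tau(AA^*)$.

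We use three known facts.

*Character bounds.* Let $\operatorname{supp}u$ be the least codimension of an eigenspace of $u$ over $\overline{\mathbf F}$. Larsen and Tiep [LT, §5] give an absolute $\kappa>0$, which we are free to decrease, such that
$$y(u)\le n^{-\kappa\operatorname{supp}(u)/d}\le2^{-\kappa\operatorname{supp}(u)/3}.\tag{5.1}$$
The second inequality uses $n\ge Q^{d/3}$ [KL, §5.3].

*Orbits.* For $k\le d/4$, Witt's theorem shows that $E$ has at most $Q^{O(k^2)}$ orbits on $V^k$. Each orbit of independent $k$-tuples has size at least $Q^{kd-O(k^2)}$.

*Weil representations.* For $\mathrm{SU}$, and for $\mathrm{Sp}$ with $q$ odd, a total Weil character $\xi$ of the isometry group satisfies $|\xi(u)|^2=|\ker(u-1)|$ [Ge]. The irreducible Weil representations of $E$ are the eigenspaces of the scalar isometries. All other nontrivial irreducible representations of these groups have degree at least $Q^{d-O(1)}$ [TZ]. In this section, "Weil" refers only to these two families.

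### 5.2. The rank of a representation

Suppose $E\ne\mathrm{SL}(V)$. For a totally singular subspace $X$, let $A_X$ be the group of isometries $a$ with $(a-1)V\subseteq X$. It is elementary abelian and lifts canonically to $E$.

In the unitary, orthogonal and symplectic cases respectively, its characters $\beta$ correspond to Hermitian, alternating and quadratic forms on $X$. This correspondence respects restriction to subspaces. Let $b_\beta$ be the form itself in the first two cases, and its polar form in the third. The *rank* of $\beta$ is the rank of $b_\beta$.

Let $P_X$ be the orthogonal projection onto the sum of the eigenspaces of $\rho(A_X)$ of rank at least $2$.

**Lemma 5.1.** *If $\dim X=\ell=\lfloor d/4\rfloor$ and $\rho$ is not Weil, then $1-\tau(P_X)$ is negligible.*

*Proof.* Put $w=\tau(P_X)$ and $\ell'=\lfloor\ell/2\rfloor$. For a form of rank at least $2$, the Gram determinant of two vectors is a nonzero polynomial function of degree at most $4$ over $\mathbf F_q$. It is therefore nonzero with probability at least $1/16$. So the form has rank at most $1$ on a random $\ell'$-dimensional subspace with probability at most $\eta=(15/16)^{\lfloor\ell'/2\rfloor}$.

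All $\ell'$-dimensional $Y\subset X$ are conjugate under $E$, and $P_Y\le P_X$. Hence
$$\|P_X-P_Y\|^2=\tau(P_X-P_Y)\le\eta w.$$
Given a conjugate $X'$ of $X$, choose $Y'\subseteq X'\cap Y^\perp$ of dimension $\ell'$. Then choose a conjugate $X''$ containing $Y+Y'$. The chain $X\supset Y\subset X''\supset Y'\subset X'$ gives $\|P_X-P_{X'}\|\le4\sqrt{\eta w}$.

Average over $X'$ and apply Schur's lemma. This yields
$$w(1-w)=\|P_X-w\|^2\le16\eta w.$$
So either $1-w$ is negligible or $w=0$.

Suppose $w=0$. If the forms $b_\beta$ are alternating, then all those occurring in $\rho$ vanish. The alternating tensors in $A_X$ then lie in $\ker\rho$, which is impossible. This leaves $\mathrm{SU}$, and $\mathrm{Sp}$ with $q$ odd. For these groups $w=0$ forces $\rho$ to be Weil. Such characterizations go back to [GMST], and we include an argument.

The stabilizer $J$ of a nonzero singular vector $v$ is a Heisenberg group with center $A_{\langle v\rangle}$, extended by the analogous classical group $E'$ in dimension $d-2$. By (5.1), some nontrivial character $\psi$ of $A_{\langle v\rangle}$ has an eigenspace of dimension $\gg n/Q$. By the Stone–von Neumann theorem, this eigenspace is $\omega_\psi\otimes M$. Here $\omega_\psi$ is the Heisenberg–Weil representation of $J$, of degree $Q^{(d-2)/2}$, and $M$ is an $E'$-module.

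Let $v'\ne0$ be singular in the space of $E'$. The characters of $A_{\langle v,v'\rangle}$ on $\omega_\psi$ have rank one and satisfy $b_\beta(v,v)\ne0$. A nontrivial character of $A_{\langle v'\rangle}$ on $M$ would change only the entry $b_\beta(v',v')$, producing rank two. So transvections act trivially on $M$, and $M$ is a trivial module.

Since $\omega_\psi$ occurs in the restriction of a total Weil character $\xi$, Frobenius reciprocity bounds $\dim M$ by the multiplicity of $\rho$ in $\xi\otimes\mathbf C[V]$. The squared norm of the latter character is the number of orbits on $V^3$, which is $Q^{O(1)}$. Hence $n\le Q^{d/2+O(1)}$, and $\rho$ is Weil. ∎

### 5.3. Doubling an element

**Lemma 5.2.** *Suppose $E\ne\mathrm{SL}(V)$. Let $W\subset V$ be nondegenerate of dimension $k\le8d^{1/5}$, and let $u\in E$ act trivially on $W^\perp$. Then some $h\in E$ satisfies $hW\perp W$ and*
$$y(u\cdot huh^{-1})\ge y(u)^2-\text{negligible}.$$

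*Proof.* Fix a basis $\mathbf w$ of $W$. For $\mathbf v\in V^k$, put
$$a(\mathbf v)=|E|^{-1}\sum_{h\mathbf w=\mathbf v}\rho(huh^{-1}).$$
Schur's lemma gives $\sum a(\mathbf v)=x(u)\cdot\mathrm{Id}$. The orbit bound gives $\sum\|a(\mathbf v)\|^2\le Q^{O(k^2)}|V|^{-k}$.

Let $B$ be the form on $V$, and let $\psi$ be a nontrivial additive character of $\mathbf F$. Take $h_1,h_2\in E$ independent and uniform, and put $u_i=h_iuh_i^{-1}$. Then
$$Q^{k^2}\,\mathbb E\big[\mathbf 1_{h_1W\perp h_2W}\,x(u_1u_2)\big]=\sum_{M\in\mathbf F^{k\times k}}\sum_{\mathbf v,\mathbf v'}\psi\Big(\sum_{i,l}M_{il}B(v_i,v'_l)\Big)\tau\big(a(\mathbf v)a(\mathbf v')\big).$$
The term $M=0$ is $x(u)^2$. For $M\ne0$, orthogonality of characters shows that the matrix of $\psi$-values has operator norm $|V|^{k-\operatorname{rk}(M)/2}$. The right side is therefore $x(u)^2+O(Q^{O(k^2)-d/2})$, and this error is negligible.

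Divide by the same identity for $u=1$. Conditional on $h_1W\perp h_2W$, the mean of $x(u_1u_2)$ differs negligibly from $x(u)^2$. Take $h=h_1^{-1}h_2$ for a pair maximizing $y(u_1u_2)$. ∎

### 5.4. Elements of small support

**Lemma 5.3.** *If $\rho$ is not Weil, $u\in E$, and $s=\operatorname{rk}(u-1)\le2d^{1/5}$, then*
$$y(u)\le Q^{-s}+\text{negligible}.$$

*Proof.* An element normalizing an abelian subgroup permutes its eigenspaces. Its value of $y$ is therefore at most the total *weight*, meaning dimension divided by $n$, of the eigenspaces it fixes.

First let $E=\mathrm{SL}(V)$. Choose $X\supseteq(u-1)V$ of dimension $\lfloor d/2\rfloor$, with $X+\ker(u-1)=V$. Use the abelian subgroup $\operatorname{Hom}(V/X,X)$, whose characters are the maps $\beta:X\to V/X$.

The weight of $\beta=0$ is the mean of $x$ on this subgroup. It is negligible by (5.1), since all but a negligible proportion of the elements have support at least $d/4$. The element $u$ fixes $\beta$ only if $\beta$ kills the $s$-dimensional space $(u-1)X$. In each nonzero $\mathrm{SL}(X)$-orbit, the proportion of such $\beta$ is at most $Q^{-s}$. This settles the linear case.

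In the other cases, choose a nondegenerate $W\supseteq(u-1)V$ of dimension at most $2s$. Two applications of Lemma 5.2 give $v\in E$ with
$$y(v)\ge y(u)^4-\text{negligible}.\tag{5.2}$$
Here $v$ acts as four copies of $u$ on an orthogonal sum $W^4\subset V$, and trivially on its orthogonal complement.

Choose $a,b$ in the prime field with $a^2+b^2=-1$. The subspace
$$\{(w,\,w',\,aw+bw',\,bw-aw'):w,w'\in W\}\subset W^4$$
is totally singular and $v$-stable. Add a totally singular subspace of $(W^4)^\perp$ to obtain $X$ of dimension $\ell=\lfloor d/4\rfloor$. Then $Z=(v-1)X$ has dimension $2s$, and the fixed space $X^v$ has codimension $2s$.

If $v$ fixes a character $\beta$ of $A_X$, then $b_\beta(Z,X^v)=0$. The stabilizer of $X$ induces all of $\mathrm{GL}(X)$, so the weights are $\mathrm{GL}(X)$-invariant. Fix $\beta$ of rank at least $2$, and take $\gamma\in\mathrm{GL}(X)$ uniformly. We bound the probability that $b_\beta(\gamma Z,\gamma X^v)=0$.

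The space $\gamma Z$ lies in the radical of $b_\beta$ with probability at most $Q^{-2\dim Z}=Q^{-4s}$. If it does not, then $\gamma X^v$ must lie in a hyperplane determined by $\gamma|_Z$. Choose $\ell-4s-1$ vectors of $X^v$ independent modulo $Z$. Their images successively lie in that hyperplane with conditional probability at most $Q^{\ell-1}/(Q^\ell-Q^{\ell-2})\le2/3$. This second event is therefore negligible.

Lemma 5.1 now gives $y(v)\le Q^{-4s}+\text{negligible}$. Combine this with (5.2). ∎

### 5.5. Automorphisms

Suppose $\rho$ extends projectively to an almost simple group $\Gamma$ with socle $S=E/Z(E)$. By Schur's lemma, the average of the $S$-conjugates of $\rho(g)$ is the scalar $\tau(\rho(g))$. Hence
$$y(g)^2\le\mathbb E_{h\in S}\,y([g,h]),\qquad [g,h]=g^{-1}h^{-1}gh.\tag{5.3}$$
Call $g\in\Gamma$ *small, of rank $s$*, if it is induced by a linear map, again written $g$, with $s=\operatorname{rk}(g-1)\le d^{1/5}$.

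**Lemma 5.4.** *If $g$ is not small, then $y(g)$ is negligible. If $g$ is small of rank $s$, then*
$$y(g)^2\le\max\{y(u):u\in E,\ \operatorname{rk}(u-1)=2s\}+\text{negligible}.$$

*Proof.* The element $g$ is induced by a semilinear map $V\to V$, or possibly $V\to V^*$ when $E=\mathrm{SL}(V)$. Suppose $g$ is not small. Take $h\in E$ and $v\in V$ uniformly. We have $[g,h]v\in\mathbf Fv$ only if $hgv\in\mathbf F\,ghv$.

The proportion of $v$ with $gv\in\mathbf Fv$ is at most $Q^{1-d^{1/5}}$. For linear $g$ this follows from the definition of small. For nonlinear $g$, each equation $gv=\lambda v$ defines a space of dimension at most $d$ over a proper subfield. For $g:V\to V^*$ we count only $v=0$ here.

For any other $v$, the pair $(hv,hgv)$ is uniform on an orbit of size at least $Q^{2d-O(1)}$. At most $Q^{d+1}$ pairs $(w,w')$ have $w'\in\mathbf Fgw$. Altogether, $[g,h]v\in\mathbf Fv$ with probability at most $2Q^{1-d^{1/5}}$.

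It follows that $\operatorname{supp}[g,h]\le d^{1/5}/2$ with probability at most $2Q^{1-d^{1/5}/2}$. The first assertion follows from (5.1) and (5.3).

Now let $g$ be small. Then $[g,h]-1$ has rank $2s$, unless $g-1$ and $h^{-1}(g-1)h$ have column spaces or row spaces meeting nontrivially. This has probability at most $Q^{2s-d+O(1)}$. Apply (5.3) again. ∎

## 6. Primitive types

We prove Proposition 4.1. Let $\Gamma\subset\mathrm{PGL}(W)$ be the image of $\omega$. Write $y=y_\omega$ and $n=\dim W\ge e^{C_0t}$, with $C_0$ large.

By Clifford theory, every nontrivial normal subgroup of $\Gamma$ is irreducible. Take a minimal one. If it is a product of at least two nonabelian simple groups, Lemma 4.2 applies. Otherwise it is elementary abelian, or it is a nonabelian simple group $S$ and $\Gamma$ is almost simple.

### 6.1. Socle of Lie type

Let $S$ be of Lie type over $\mathbf F_q$. For some absolute $c>0$, Gluck's bounds [Gl] give $y\le q^{-c}$ on $S-\{1\}$, and every proper subgroup of $S$ has index at least $q^c$. Inequality (5.3) holds for any irreducible socle, so $y^2\le2q^{-c}$ on $\Gamma-\{1\}$. Since $|\Gamma|\ge n^2$, the regular character dominates $y$ unless $q\le t^{O(1)}$.

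Assume $q\le t^{O(1)}$. From $|S|\ge n^2$ we see that $S$ is classical of dimension $d\ge t^{1/3}$. If $\omega|_S$ is Weil, we are in case W1.

Otherwise put $j=\max(1,\lfloor\kappa\log n/\log|V|\rfloor)$. For $u\in E$ with $s=\operatorname{rk}(u-1)\le2d^{1/5}$, we have
$$y(u)\le Q^{-js}+\text{negligible}.$$
This is Lemma 5.3 if $j=1$, and follows from (5.1) if $j>1$. By Lemma 5.4, the same bound holds for every small $g\in\Gamma$ of rank $s$.

Let $\phi_0$ be the normalized permutation character of $\Gamma\cap\mathrm{PGL}(V)$ on the projective space of $V^j$. Put $\phi=\operatorname{ind}\phi_0$. Conjugation preserves smallness and rank, so $\phi(g)\ge Q^{-js}-Q^{-jd}$ for small $g$.

We have $n\le Q^{d^2/2}$, and so $j\le\max(1,\kappa d/2)$. With $\kappa$ fixed small enough,
$$\langle\phi\rangle\le Q^{O(j^2)-jd}\le Q^{-jd/2}\le n^{-\kappa/4}\le e^{-t}.$$
We have shown that $y\le\phi+\eta$ with $\eta$ negligible, and that $y\le3/4$ away from the identity. Together these give $y\le\phi+4\eta(1-\phi)$. Since $4\eta\le t^{-2}$, the function $y$ is $t$-dominated.

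### 6.2. Alternating socle

Let $S=A_m$. Since $n^2\le m^m$, the number $j=\lceil2t/\log m\rceil$ is at most $m/4$. Müller and Schlage-Puchta [MS] (see also [OTT, Theorem 1.1]) give $c_1>0$ such that, for large $m$ and every irreducible character $\theta$ of $S_m$,
$$|\theta|/\theta(1)\le(f^*/m)^{c_1\log\theta(1)/\log m}.\tag{6.1}$$

Suppose first that $\omega$ is the restriction of an ordinary representation $\theta$ of $S_m$. If $c_1\log n\ge4\log m$, then the exponent in (6.1) is at least $2j$, and Lemma 4.3 applies.

Otherwise $n\le m^{4/c_1}$ and $m\ge e^t$. After a twist by the sign, the diagram of $\theta$ has $k$ boxes outside its first row, with $1\le k=O(1)$ [Ra]. Frobenius's character polynomial expresses $\theta$ as a positive multiple of $f^k$, plus a polynomial of total degree less than $k$ in the cycle counts. These counts differ from those of the identity by at most $m-f$. Hence
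$$\theta/n=(f/m)^k+O\big((m-f)/m^2\big).$$
So $y\le\phi+O(1/m)(1-\phi)$ for $\phi=f/m$, which has mean $1/m$. Thus $y$ is $t$-dominated.

In the remaining cases, $\omega$ is a spin representation or half of a representation with self-conjugate diagram. Then $\log n\gg m$ (see [KL, §5.3] and [LS, §2]). Expand $y^2=\sum a_\theta\,\theta/\theta(1)$ over the irreducible characters of $\Gamma$. We have $0\le a_\theta\le\theta(1)^2/n^2$, and there are $e^{O(\sqrt m)}$ terms. So the terms with $\theta(1)\le\sqrt n$ have total weight at most $n^{-1/2}$.

For the other terms, the exponent in (6.1) is at least $8j$. With $u=(f^*/m)^{4j}$, we obtain
$$y^2\le n^{-1/2}+u^2\quad(f\ge2),\qquad y^2\le2(n^{-1/2}+u^2)\quad(f\le1).$$
If $\Gamma=A_m$, we first average $y^2$ with its conjugate by a transposition, so that (6.1) applies. This changes nothing when $f\ge2$, and it accounts for the factor $2$.

If $u<t^{-4}$, then $y\le t^{-2}$. If $u\ge t^{-4}$ and $g\ne1$, then $f\ge2$ and $u(1-u)\ge t^{-4}/m\ge n^{-1/2}$, so $y^2\le u$. Lemma 4.3 applies again.

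### 6.3. An abelian normal subgroup

Let the minimal normal subgroup be an elementary abelian $p$-group $V$. Commutators of lifts define a nondegenerate alternating form on $V$. We have $|V|=n^2$, and $K=\Gamma/V$ is an irreducible subgroup of $\mathrm{Sp}(V)$.

Lifts of the elements of $V$ form a basis of $\operatorname{End}W$, which $\Gamma$ permutes up to scalars. Thus $|\operatorname{tr}g|^2$ is the sum of a linear character over $V^g$. Writing $\nu(g)=|(g-1)V|$, we get
$$y(g)^2\in\{0,\ 1/\nu(g)\}.\tag{6.2}$$

*Inhomogeneous normal subgroups.* Suppose a normal subgroup of $K$ has more than one isotypic component on $V$. Grouping each component with its dual gives an orthogonal decomposition, permuted transitively by $K$. If it has at least two summands, Lemma 4.2 applies.

Otherwise $V$ is the sum of two Lagrangians permuted by $K$. Let $\phi$ be the normalized permutation character on their $2n$ eigenlines in $W$. Its mean is at most $1/n$. Elements preserving both Lagrangians have $y\le\phi$. Elements exchanging them have $y\le n^{-1/2}$ by (6.2). So $y$ is $t$-dominated.

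*Finding a component.* We may now assume that all normal subgroups of $K$ are homogeneous on $V$. An abelian normal subgroup is then cyclic, and its nonidentity elements have $\nu=|V|>t^{16}$. We may also assume that some $g\in K-\{1\}$ has $\nu(g)\le t^4$, since otherwise the regular character of $\Gamma$ dominates $y$. Note that $\nu([g,a])\le\nu(g)^2$.

By P. Hall's theorem on groups of prime power order whose characteristic abelian subgroups are cyclic, the Fitting subgroup $\mathrm{Fit}(K)$ has cyclic derived group. For $a,b\in\mathrm{Fit}(K)$, the element $[[g,a],b]$ has $\nu\le t^{16}$, so it is trivial. Then $[g,a]$ is central in $\mathrm{Fit}(K)$, and is trivial for the same reason.

Thus $g$ centralizes $\mathrm{Fit}(K)$. It cannot centralize the generalized Fitting subgroup, whose centralizer is abelian and normal. So it fails to centralize some component $L$.

There are $a,b\in L$ with $h=[[g,a],b]\in L-\{1\}$. Indeed, if $g$ moves $L$, then $h=[a,b]$. If $g$ normalizes $L$ and all these commutators were trivial, then $a\mapsto[g,a]$ would be a nontrivial homomorphism from $L$ to its center, which is impossible. We have $\nu(h)\le t^{16}$. Hence $h$ is not in $Z(L)$, which lies in an abelian normal subgroup of $K$.

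*Identifying the component.* The product of the components is homogeneous on $V$, and distinct components commute. So $V|_L\cong U^k$ with $U$ irreducible. Put $\mathbf F=\operatorname{End}_LU$ and $s_0=\dim_{\mathbf F}(h-1)U$. Then
$$|\mathbf F|^{ks_0}\le t^{16},\qquad|\mathbf F|^{k\dim_{\mathbf F}U}=n^2.\tag{6.3}$$

Let $\ell$ be the Lie rank or alternating degree of $L/Z(L)$, with $\ell=1$ for sporadic groups. By [GS], $L$ is generated by $O(\ell)$ conjugates of $h$. Therefore $\dim_{\mathbf F}U\ll\ell s_0$. By (6.3), $\ell\gg t/\log t$ and $\dim_{\mathbf F}U\ll\ell^{3/2}$.

For large $\ell$, the only nontrivial absolutely irreducible modules this small are the natural modules of classical groups, up to automorphisms, and the fully deleted permutation modules of alternating groups [KL, §§5.3–5.4]. The centralizer $\mathrm{GL}_k(\mathbf F)$ of $L$ has order $\exp O(\log^2t)<|L|$. So $L$ has no other conjugate, and it is normal in $K$. If $L$ is classical, we are in case W2, with modulus at most $t^{16}$.

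*The alternating component.* Suppose $L=A_m$. Conjugation gives $\Gamma\to S_m$. Suppose the image of an element $g$ moves $s>0$ points. Averaging over $a\in A_m$ shows that some $[g,a]$ moves at least $s/2$ points. The rank of $[g,a]-1$ on $U$ is then at least $\max(1,s/4-2)\ge s/12$. So $\nu(g)^2\ge2^{s/12}$, and (6.2) gives $y(g)\le e^{-s/70}$.

By (6.3), $m\ge C_0t/(8\log t)$, so $j=\lceil2t/\log m\rceil\le m/280$. For $s\le m/2$ we have $(f/m)^{2j}\ge e^{-4js/m}\ge y$. For $s>m/2$ we have $y\le t^{-2}$. Lemma 4.3 applies.

This completes the proofs of Proposition 4.1, Theorem 3.2 and Theorem 1.1. ∎

## 7. Lower bounds in large degrees

### 7.1. Almost all degrees

*Proof of Corollary 1.2.* For part 1, take $\epsilon=(2C/\log n)^2$ in Theorem 1.1, with $n$ large.

A Weil representation of modulus at most $M$ has degree
$$\frac{q^m\pm1}2,\qquad\frac{q^m-(-1)^m}{q+1},\qquad\frac{q^m+(-1)^mq}{q+1},\qquad\text{or}\qquad p^m,$$
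with $p,q\le M$. There are $O(M\log X)$ such numbers up to $X$. By Theorem 1.1, at most $\exp(O(1/\sqrt\epsilon))\log X$ degrees $n\le X$ have $\delta_1(n)\le\Omega-\epsilon$. This gives part 2. For part 3, take $\epsilon$ to be a large constant multiple of $(\eta\log X)^{-2}$. ∎

### 7.2. A conductor relation for Weil types

Consider characters $\mathcal X=\operatorname{Ind}_H^G(\alpha\otimes\omega)$ of Weil type, with bounded modulus and $\deg\omega\to\infty$. Put $y=y_\omega$ and $\phi=\operatorname{ind}(y^2)$. Then $\langle\phi\rangle\to0$, and $|\mathcal X/n|^2\le\phi$ by Cauchy–Schwarz.

**Lemma 7.1.** *We have $\log\delta_\phi\le(3/2+o(1))\log\delta_{\mathcal X}$.*

*Proof.* For a subgroup $I\subseteq H$, let $\mu\deg\omega$ be the greatest multiplicity of an irreducible constituent of $\omega|_I$. The $I$-invariants make up a fraction at most $\mu$ of $\alpha\otimes\omega$. By Mackey's formula and (2.1), it suffices to prove, uniformly in $I$, that
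$$1-\langle y^2\rangle_I\le(3/2+o(1))(1-\mu).$$
Since $\langle y^2\rangle_I\ge\mu^2$, this holds when $\mu\le1/2$.

If $\mu>1/2$, the constituent has degree one. Rescale $\omega|_I$ to a linear representation in which this constituent is trivial. Let $a(g)$ be the real part of its normalized character. Then $\langle a\rangle_I=\mu$ and $1-y^2\le(1+a)(1-a)$. So it suffices to show that $a(g)\le1/2+o(1)$ whenever $\omega(g)\ne1$. Note that every $\omega(g)$ now has eigenvalue $1$ on more than half of $W$.

In case W2, nonidentity elements of $V$ have trace zero. By (6.2), only transvections over $\mathbf F_p$ with $p\in\{2,3\}$ need attention. For these, $\omega(g)^p$ lifts an element of $V$. Nonidentity elements of $V$ have eigenspaces of relative dimension $1/p$, so $\omega(g)^p=1$.

If $p=2$, the trace is rational, which excludes $y^2=1/2$. If $p=3$, a nonzero trace lies in $\mathbf Z[\zeta_3]$ and has norm an odd power of $3$. Its normalization is then a sixth root of unity divided by $\sqrt{-3}$, so $a(g)\le1/2$.

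In case W1, project a total Weil character $\xi$ onto an eigenspace of the scalars. For $u\in E$ with $\operatorname{rk}(u-1)\le2d^{1/5}$, this shows that the normalized character is $\xi(u)/\xi(1)+o(1)$. By Lemma 5.4, $y(g)=o(1)$ unless $g$ is small of some rank $s$, in which case $y(g)\le Q^{-s/2}+o(1)$. Only transvections in $\mathrm{Sp}_d(3)$ remain. For these $\omega(g)^3=1$, and the preceding computation applies to $\xi$. ∎

### 7.3. All degrees

We combine two explicit formulas with different test functions. The passage to a limit is in the manner of [TV].

*Proof of Theorem 1.3.* Suppose there is a sequence with $n\to\infty$ and $\log\delta_{\mathcal X}\to\lambda\le\log12.9<2.5573$. By Theorem 1.1, we are in the setting of §7.2. Pass to a subsequence on which $r/n\to x_\infty$ and $\operatorname{Re}\mathcal X[m]/n\to x_m$ for every prime power $m$.

Apply (2.2) to $\phi$ and $F_z$, and use Lemma 7.1 and $\phi\ge|\mathcal X/n|^2$. Letting $n\to\infty$ and then $z\to\infty$ gives
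$$\frac\pi2x_\infty^2+\sum_mw_mx_m^2\le\frac32\lambda-\log\Omega<0.0346.$$
Next apply (2.2) to $\mathcal X/n$ and $F(u)=e^{-u^2/16}$. In the limit,
$$\lambda\ge N(F)+R(F)x_\infty+\sum_mw_mx_mF(\log m).$$
By Cauchy–Schwarz,
$$N(F)-\lambda\le\sqrt{0.0346\,T},\qquad T=\frac2\pi R(F)^2+\sum_mw_mF(\log m)^2.\tag{7.1}$$
Applying (2.2) to the trivial character bounds the last sum by $P(F^2)-N(F^2)-R(F^2)$.

To evaluate these quantities, put
$$\Delta_a(s)=\int_0^\infty(1-e^{-au^2})e^{-su}\,du\le2a/s^3.$$
For the Gaussian $e^{-au^2}$ we have
$$N=\log\Omega-\sum_{k\ge0}\Delta_a(k+\tfrac12),\qquad R=\frac\pi2-\sum_{k\ge0}(-1)^k\Delta_a(k+\tfrac12).$$
The numerical inputs are $\log\Omega=3.80138\ldots$, $\sum_{k\ge1}(k+\frac12)^{-3}<0.415$, and
$$\Delta_{1/16}(\tfrac12)=2-2e\sqrt\pi\,\operatorname{erfc}(1)=0.4842\ldots,$$
$$\Delta_{1/8}(\tfrac12)=2-\sqrt{2\pi e}\,\operatorname{erfc}(1/\sqrt2)=0.6886\ldots.$$
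They give $N(F)>3.26$, $R(F)<1.14$ and $N(F^2)+R(F^2)>3.78$. Also $P(F^2)=2\sqrt{8\pi e}<16.54$. Hence $T<13.6$.

The left side of (7.1) exceeds $0.70$ and the right side is below $0.69$, a contradiction. ∎

### 7.4. What remains of the conjecture

For Weil types, the gap between $12.9$ and $\Omega$ cannot be closed by applying (2.2) with fixed test functions to the characters of $G$. To see this, fix $z$, take $G=\mathrm{Sp}_d(3)$ with $d\to\infty$, and assign fictitious local data as follows.

- Complex conjugation has a two-dimensional $(-1)$-eigenspace.
- Only the prime $1609$ ramifies. Its inertia group is generated by $u\oplus u^{-1}\oplus1$, where $u\in\mathrm{Sp}_2(3)$ is a transvection.
- All elements in the inertia coset of $\mathrm{Fr}_p^k$, for $p^k\le e^z$, have support tending to infinity.

Let $F$ be any test function supported in $[-z,z]$ with $|F|\le1$. By (5.1), the prime sum in (2.2) is $o(1)$, uniformly over the nontrivial irreducible characters of $G$.

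A Weil character has ratio $-1/3+o(1)$ at $\sigma$ and $1/3+o(1)$ at the inertia generator. The left side of (2.2) tends to $\frac49\log1609>3.281$. The right side is at most $\log\Omega-\pi/6+o(1)<3.279$.

For every other nontrivial irreducible character, Lemma 5.3 bounds both ratios by $1/9+o(1)$ in absolute value. The left side then exceeds $4.37$, and the right side is below $3.98$.

So all these inequalities hold, while the Weil characters have formal root conductor tending to $1609^{4/9}\approx26.6$. We do not expect number fields with these data to exist for large $d$, but we cannot exclude them.
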